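\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\curvearrowright}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Totally ergodic actions are almost free: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob proved that if every infinite subgroup of a countably infinite group $\Gamma$ is ergodic in a non-trivial probability measure preserving action, then almost all points have the same stabilizer, a finite normal subgroup of $\Gamma$. His argument depends on the Feit--Thompson theorem, and he asked for a direct one. We give a half-page proof that uses only the definition of ergodicity and the pigeonhole principle.

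The same proof applies to nonsingular actions on atomless spaces.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Borel action $\Gamma\cc(X,\mu)$ of a countably infinite group on a standard probability space, preserving the measure $\mu$. We call it \emph{non-trivial} if $\mu$ is not a point mass. Ergodicity of $\Gamma$ alone says little about the stabilizers of points. This note concerns the much stronger conclusion that holds when ergodicity is inherited by subgroups.

\begin{definition}
The action $\Gamma\cc(X,\mu)$ is \emph{totally ergodic} if each infinite subgroup of $\Gamma$ acts ergodically on $(X,\mu)$.
\end{definition}

Mixing and mildly mixing actions have this property, and so do all factors of Bernoulli shifts. Our purpose is to give a short, elementary proof of the following result.

\begin{theorem}[Tucker-Drob \cite{TD}]\label{thm:main}
For every non-trivial, totally ergodic, measure preserving action $\Gamma\cc(X,\mu)$ of a countably infinite group, there is a finite normal subgroup $N$ of $\Gamma$ with $\Gamma_x=N$ for $\mu$-almost every $x\in X$.
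\end{theorem}

\begin{corollary}[\cite{TD}]
A totally ergodic measure preserving action of $\Gamma$ is free as soon as it is faithful. If $\{e\}$ is the only finite normal subgroup of $\Gamma$, then all non-trivial factors of Bernoulli shifts of $\Gamma$ are free.
\end{corollary}

The proof in \cite{TD} passes to a faithful quotient and shows that almost every stabilizer is locally finite. It then deduces that the stabilizers are finite, and treats finite stabilizers by an argument with normalizers. The step from locally finite to finite uses the theorem of Hall and Kulatilaka \cite{HK} and Kargapolov \cite{K} on the existence of infinite abelian subgroups in infinite locally finite groups. That theorem rests in turn on the Feit--Thompson odd order theorem \cite{FT}. Tucker-Drob asked in \cite[\S 5]{TD} for a direct ergodic theoretic argument, and we know of no earlier one. For more recent work on freeness under other hypotheses, see \cite{ACTT,Ch}.

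We answer the question by replacing all of these steps with one count, which shows that the fixed point set of each group element is null or conull. Two ingredients come from \cite[\S 3]{TD}. The first is that total ergodicity forces a subgroup fixing a non-null set to be finite, an observation credited there also to Creutz and Peterson \cite{CP}. The second is that the centralizer $C_\Gamma(g)$ preserves the fixed point set of $g$. The count itself is that of a classical fact about permutation groups: if $F\leq\Gamma$ is finite, then $g$ fixes at most $|C_\Gamma(g)|$ points of $\Gamma/F$. What is new is to take for $F$ the stabilizer of a set of positive measure, chosen by ergodicity so that $g$ fixes too many cosets. All the facts we need are proved below.

Invariance of the measure plays almost no part in the argument, which therefore gives a little more.

\begin{theorem}\label{thm:ns}
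The conclusion of Theorem \ref{thm:main} holds for every totally ergodic nonsingular action of a countably infinite group on an atomless standard probability space.
\end{theorem}

\section{Preliminary Definitions and Notation}

Throughout, $\Gamma$ is a countably infinite group with identity $e$, acting in a Borel way on a standard Borel space $X$ that carries a Borel probability measure $\mu$. The action is \emph{nonsingular} if translates of null sets are null. A subgroup acts \emph{ergodically} if each Borel set that it leaves invariant is null or conull.

For $g\in\Gamma$, $x\in X$ and a Borel set $B\subseteq X$ we put
\[
\Fix(g)=\{y\in X: gy=y\},\qquad \Gamma_x=\{\gamma\in\Gamma:\gamma x=x\},\qquad \Gamma_B=\{\gamma\in\Gamma:\gamma B=B\}.
\]
Since $B$ is invariant under the subgroup $\Gamma_B$, a totally ergodic action satisfies
\begin{equation}\label{eq:te}
0<\mu(B)<1\quad\Longrightarrow\quad \Gamma_B\text{ is finite}.
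\end{equation}

We have $\gamma\Fix(g)=\Fix(\gamma g\gamma^{-1})$. Hence the centralizer of $g$ preserves $\Fix(g)$, and the \emph{kernel} $\{g\in\Gamma:\Fix(g)\text{ is conull}\}$ of a nonsingular action is a normal subgroup. The action is \emph{faithful} if its kernel is $\{e\}$, and \emph{free} if $\Gamma_x=\{e\}$ almost everywhere.

The measure $\mu$ is \emph{atomless} if all singletons are null. In that case a non-null Borel set $A$ contains $n$ disjoint non-null Borel sets, for any $n$. (Identify $X$ with a Borel subset of $[0,1]$; the function $t\mapsto\mu(A\cap[0,t])$ is continuous.)

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measure $\mu$ is atomless. Indeed, a point of positive mass has a finite orbit, hence an infinite stabilizer, hence mass $1$ by \eqref{eq:te}, and this is excluded by non-triviality.

We claim that for each $g\in\Gamma$ the set $A=\Fix(g)$ is null or conull. Suppose that $0<\mu(A)<1$. The centralizer $C$ of $g$ preserves $A$, so it is finite by \eqref{eq:te}. Take $n>|C|$ and disjoint non-null Borel sets $A_1,\dots,A_n\subseteq A$. By ergodicity of $\Gamma$, almost every orbit meets all of the $A_i$. As $\Gamma^n$ is countable, there are therefore $\gamma_1,\dots,\gamma_n\in\Gamma$ for which
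\[
B=\gamma_1^{-1}A_1\cap\dots\cap\gamma_n^{-1}A_n
\]
is non-null. It is not conull, since it lies in $\gamma_1^{-1}A$. So $F=\Gamma_B$ is finite by \eqref{eq:te}.

Let $S=\gamma_1F\cup\dots\cup\gamma_nF$. Each element of $\gamma_iF$ carries $B$ into $A_i$, so these cosets are disjoint and $|S|=n|F|$. If $s\in S$ then $sB\subseteq\Fix(g)$, so $s^{-1}gs$ fixes $B$ pointwise and belongs to $F$. The resulting map
\[
S\longrightarrow F,\qquad s\longmapsto s^{-1}gs,
\]
is at most $|C|$-to-one, because $s^{-1}gs=t^{-1}gt$ implies $t\in Cs$. Thus $n|F|\leq|C|\,|F|$, contrary to the choice of $n$. This proves the claim.

Let $N$ be the kernel of the action. By the claim and the countability of $\Gamma$, the set $\{x:\Gamma_x=N\}$ is conull. Choose a Borel subset $D$ of it with $0<\mu(D)<1$. Then $N\leq\Gamma_D$, so the normal subgroup $N$ is finite by \eqref{eq:te}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
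Omit the first paragraph of the preceding proof, since its conclusion is now a hypothesis. The rest uses invariance of $\mu$ only to see that $\gamma_1^{-1}A$ is not conull and that $N$ is normal. Nonsingularity suffices for both.
\end{proof}

\section{An Example}

In Theorem \ref{thm:ns} it is not enough to assume that $\mu$ is not a point mass.

\begin{example}
Let $P$ be the group of complex roots of unity whose order is a power of $3$. Let $\Gamma$ be the group of maps $z\mapsto wz^{\pm1}$ of $P$, where $w\in P$. Any probability measure on $P$ that gives positive mass to every point makes the action $\Gamma\cc P$ nonsingular.

The rotations $z\mapsto wz$ form a copy of $P$ of index two in $\Gamma$, and all proper subgroups of $P$ are finite. An infinite subgroup of $\Gamma$ therefore contains every rotation and acts transitively. So the action is totally ergodic. However, the stabilizer of $x\in P$ consists of the identity and the reflection $z\mapsto x^2z^{-1}$, so distinct points have distinct stabilizers.

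The proof breaks down at the choice of $A_1,\dots,A_n$: the fixed point set of a reflection is a single atom, which cannot be divided.
\end{example}

\section{A Question}

Our argument avoids the theorem of Hall, Kulatilaka and Kargapolov, and does not reprove it. It thus leaves untouched the purely algebraic problem behind the discussion in \cite[\S 5]{TD}.

\begin{question}
Can one find an infinite abelian subgroup in every infinite locally finite group without appealing to the odd order theorem?
\end{question}

\end{document}
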